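\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\title{Optimal Data-Driven Mechanisms:\\ Exact Regret and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
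\maketitle

\begin{abstract}
\noindent With interdependent values, transfers that depend on post-allocation data can support efficient allocations. \citet{BB} show that inserting an estimate of the state into VCG transfers keeps the regret from truthful reporting within the order of the estimation error. We determine the smallest regret achievable by any data-driven mechanism, for every bound on the range of transfers. With rich types, it is the value of a minimization over convex functions of beliefs, and exact implementation is possible if and only if externalities have unbiased estimators up to a common term. The worst case over Lipschitz payoffs is given by a comparison of two beliefs and is achieved by debiased VCG mechanisms. In a given rich environment, other mechanisms improve on these by a factor of at most half the number of allocations, and this factor is sharp. With click data from $m$ impressions and Lipschitz constant one, worst-case regret falls from order $m^{-1/2}$ to $\pi/(2\sqrt{m\log m})$ with no increase in the range of transfers, and to $\pi/(2m)$ with unrestricted transfers. We obtain the sharp asymptotics everywhere in between.
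\end{abstract}

\section{Introduction}

\subsection{Motivation}

A platform that allocates an advertising slot learns something about demand once the slot is filled. Advertisers often know something about demand beforehand, and they also know their own preferences. With private information of both kinds, transfers based on reports alone generically cannot implement the efficient allocation \citep{JM,JMMZ}. The data that arrive afterwards give the platform a second instrument.

\citet{BB} formalize this idea. Their data-driven Vickrey--Clarke--Groves (VCG) mechanism pays each agent the payoffs of the others, evaluated at an estimate of the state. We call it the \emph{plug-in} mechanism. Their Theorem~1 gives exact implementation when payoffs are affine in the state and the estimator is unbiased. Their Theorem~2 and its quantitative refinement bound the regret from truthful reporting by a multiple of the estimation error, which is typically of order $m^{-1/2}$ for a sample of size $m$.

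These are sufficient conditions for one mechanism. They leave open when exact implementation is possible at all, and how small regret can be otherwise. A designer could correct the bias of the plug-in transfer. She could also use the data to settle bets on the agents' reported beliefs. Both devices can make payments volatile, so a useful answer must account for the range of transfers.

\subsection{Framework and Results}

We work in the model of \citet{BB} and optimize over all data-driven mechanisms. The \emph{regret} of a mechanism is the least $\epsilon$ for which truthful reporting is an $\epsilon$-posterior equilibrium. Its \emph{exposure} is the largest range over which a transfer can vary with the data, holding reports fixed.

Theorem~\ref{th:main} gives the optimal regret for every bound $R$ on exposure. It allows any compact set of allocations and data that depend on the allocation. The upper bound holds in every environment, and the matching lower bound holds when types are rich. Under the same richness condition, Theorem~\ref{th:exact} characterizes exact implementation: the payoffs of the other agents must have unbiased estimators, up to a function of the state that is common to all allocations.

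Theorem~\ref{th:minimax} needs no richness. It shows that the best regret that can be guaranteed for $L$-Lipschitz payoffs is exactly
\[
\max_{\mu,\mu'}\ \bigl\{L\,W_1(\mu,\mu')-R\,\TV(\mu K,\mu'K)\bigr\},
\]
where $\mu,\mu'$ are beliefs about the state and $\mu K,\mu'K$ are the distributions of data that they predict. The guarantee is achieved, up to arbitrarily small slack, by a \emph{debiased VCG mechanism}, whose transfers depend on an agent's report only through the allocation. When the estimator is uniformly asymptotically normal, regret is $o(m^{-1/2})$ (Proposition~\ref{prop:normal}). When data accumulate, pointwise consistency suffices for regret to vanish (Proposition~\ref{prop:pointwise}).

One might expect debiased VCG mechanisms to be optimal in each rich environment, and not only in the worst case. Theorem~\ref{th:bets} shows that this is true with two allocations and false with more. With $k$ allocations, bets can lower regret by a factor arbitrarily close to $k/2$, and by no more.

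\subsection{Applications}

Our main application is to an advertising auction in which payoffs are nonlinear in the click-through rate. Theorem~\ref{th:clicks} evaluates the optimal guarantee for $m$ impressions, with the sharp constant, uniformly over all exposures $R\ge L$. The plug-in mechanism guarantees about $L\sqrt{2/(\pi m)}$. At the same exposure the optimum is about $\pi L/(2\sqrt{m\log m})$, and with exponentially large exposure it is about $\pi L/(2m)$.

We also consider agent-specific click-through rates, for which \citet{BB} show that the per-click second-price auction can be manipulated. We show that every efficient mechanism that leaves the loser's transfer at zero can be manipulated as well.

\subsection{Related Literature}

The closest work is \citet{BB}, to whom the model and the VCG construction are due. Earlier mechanisms with contingent payments include those of \citet{RS}, \citet{CM} and \citet{Mez}. \citet{MPZJ} use scoring rules to make any decision rule approximately incentive compatible when different types predict observables differently. In our setting, distinct beliefs may predict identical data, and the range of transfers is limited.

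The use of convex potentials goes back to \citet{Sav} and \citet{Roc}. \citet{Rah} characterizes implementability on arbitrary type spaces by a duality between profitable and detectable deviations. Theorem~\ref{th:main} belongs to this tradition. It uses efficiency and richness to eliminate the agent's own preferences from the problem and to compute the value. Theorem~\ref{th:exact} is a counterpart of the uniqueness theorems of \citet{GL} and \citet{Hol}. \citet{ACHL} study which beliefs can be elicited with the outcome of an experiment, and relate this to unbiased estimation. Their agent's report does not determine an allocation.

We also borrow from statistics. Lemma~\ref{lem:dual} is an instance of the duality between bias and two-point lower bounds developed by \citet{PW}. The correction in Proposition~\ref{prop:normal} is a deconvolution kernel as in \citet{SC}. The orders of magnitude in Theorem~\ref{th:clicks} are familiar from the estimation of mixtures \citep{TKV,VKVK,HS,MMRS}. For example, \citet{VKVK} approximate Lipschitz functions within $O(1/\ell)$ using Bernstein coefficients of size at most $\sqrt{\ell}\,(m+1)e^{\ell^2/m}$. The constant for unrestricted coefficients is classical \citep{Nik}. To our knowledge, the sharp asymptotics under a bound on the coefficients are new.

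\subsection{Outline}

Sections~\ref{sec:model} and~\ref{sec:mech} set out the model and the mechanisms. Section~\ref{sec:opt} contains the general results, Section~\ref{sec:app} the applications, and Section~\ref{sec:conc} the open questions. Longer proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Set-up}

There are finitely many agents, a compact metric space $X$ of allocations, and a compact metric space $(\Omega,d_\Omega)$ of states. The set $\Delta(\Omega)$ of beliefs carries the weak topology. We write $\ip{\nu}{g}=\int g\,d\nu$, $\|g\|=\sup|g|$ and $\osc g=\sup g-\inf g$. The Wasserstein distance is $W_1(\mu,\mu')=\max\ip{\mu-\mu'}{g}$, with the maximum taken over $1$-Lipschitz $g$. Total variation is $\TV(P,Q)=\sup_A|P(A)-Q(A)|$.

\paragraph{Payoffs.} Agent $i$ has a preference type $\theta_i$ and utility $u_i(x,\omega,\theta_i)+t_i$, where $t_i$ is her transfer. The function $u_i$ is bounded and is continuous in each of $x$ and $\omega$.

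\paragraph{Information.} The common prior $\mu^0$ has full support. Agent $i$'s type $\xi_i$ consists of $\theta_i$, a signal about the state, and its realization. We use only the fact that each type profile $\xi$ determines a posterior belief, obtained by pooling all signals.

\paragraph{Efficiency.} We fix a rule $x^*(\xi)$ that maximizes the posterior expectation of $\sum_i u_i(x,\omega,\theta_i)$.

\paragraph{Data.} After choosing $x$, the designer observes an outcome $y$ in a metric space $Y$. When $Y=\Omega$, the outcome is the estimator of \citet{BB}.

\begin{Assumption}[Experiment]\label{ass:K}
Given $x$ and $\omega$, the outcome has a known law $K_x(\omega)$ and is independent of the agents' signals. The map $\omega\mapsto K_x(\omega)$ is weakly continuous.
\end{Assumption}

We write $K_xf(\omega)$ for the expectation of $f(y)$ in state $\omega$, and $\mu K_x$ for the law of $y$ under belief $\mu$. We abbreviate $\TV_x(\mu,\mu')=\TV(\mu K_x,\mu'K_x)$.

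\subsection{Example}

\begin{Ex}[A slot with a nonlinear rival]\label{ex:slot}
Two advertisers compete for one slot with click-through rate $\omega\in[0,1]$. Advertiser 1 values the slot at $\theta_1$ and has information about $\omega$. Advertiser 2 is uninformed and values it at $v(\omega)$. For instance, $v(\omega)=\min\{\omega,1/2\}$ if she cannot serve more traffic. Whoever wins, the platform observes the number of clicks in $m$ independent impressions.
\end{Ex}

\section{Mechanisms and Implementation}\label{sec:mech}

\subsection{Data-Driven Mechanisms}

A data-driven mechanism selects $x^*(\xi)$ and pays transfers $t_i(\xi,y)$ that are bounded and measurable in $y$ for each report profile $\xi$.

\begin{Def}[Regret and exposure]
The \emph{regret} of a mechanism is the supremum, over agents, type profiles and misreports, of the expected gain from misreporting when the others are truthful. Expectations are taken under the posterior of the true profile. The \emph{exposure} is $\sup_{i,\xi}\osc t_i(\xi,\cdot)$.
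\end{Def}

Zero regret is implementation in posterior equilibrium, and zero exposure means that the data are not used.

We call a pair $(i,\xi_{-i})$ a \emph{slice}. No constraint links different slices, so a mechanism can be designed one slice at a time, and its regret is the supremum of its regrets on slices. On a given slice, define the \emph{externality}
\[
w_x(\omega)=\sum_{j\ne i}u_j(x,\omega,\theta_j).
\]
For a type $\tau$ of agent $i$, write $\mu_\tau$ for the posterior, $x_\tau$ for the allocation, $t_\tau(y)$ for her transfer, and $S_\tau(x)$ for the expected total surplus of $x$. The \emph{bias} of report $\tau$ is the function $b_\tau=K_{x_\tau}t_\tau-w_{x_\tau}$. A type $\tau$ who reports $\tau'$ obtains
\begin{equation}\label{eq:payoff}
S_\tau(x_{\tau'})+\ip{\mu_\tau}{b_{\tau'}}.
\end{equation}
The first term is maximized by the truth, so any gain from lying comes from the bias.

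\subsection{Debiased VCG Mechanisms}

\begin{Def}[Debiased VCG]
A mechanism is a \emph{debiased VCG mechanism} if on each slice $t_\tau=f_{x_\tau}$ for some functions $(f_x)_{x\in X}$ of the data. With $b_x=K_xf_x-w_x$, its \emph{spread} on the slice is $\sup_{\omega,x,x'}\{b_{x'}(\omega)-b_x(\omega)\}$.
\end{Def}

By \eqref{eq:payoff}, regret is at most the spread. The plug-in mechanism is the member of this class with $f_x(y)=w_x(\widehat\omega(y))$ for an estimator $\widehat\omega$.

\subsection{Rich Types}

Lower bounds for a given slice require enough types. Let $\cP$ be the set of beliefs with a bounded density with respect to $\mu^0$. Each of them is the posterior after some binary signal, and $\cP$ is dense in $\Delta(\Omega)$.

\begin{Def}[Richness]
A type $\tau$ is \emph{$\eta$-marginal at $(\mu,x)$} if $\mu_\tau=\mu$, $x_\tau=x$, and $S_\tau(x')\ge S_\tau(x)-\eta$ for all $x'$. A slice is \emph{rich} if such a type exists for all $\mu\in\cP$, $x\in X$ and $\eta>0$, and each map $\omega\mapsto K_x(\omega)$ is continuous in total variation.
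\end{Def}

The continuity requirement holds whenever the data have a density that is continuous in $\omega$. For the types, suppose that the others are uninformed and that agent $i$ may hold any binary signal. It then suffices that her payoff can be any continuous function of $x$ in a large enough ball, since the payoff $x'\mapsto-\ip{\mu}{w_{x'}}-\eta'd_X(x,x')$ makes her marginal for small $\eta'$. In Example~\ref{ex:slot}, it suffices that $\theta_1$ ranges over an open interval containing the values of $v$.

\section{Optimal Data-Driven Mechanisms}\label{sec:opt}

For $R\in[0,\infty]$, let $\cF_R$ be the set of bounded continuous $f:Y\to\R$ with $\osc f\le R$. With the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:tv}
\sup_{f\in\cF_R}\ip{\mu-\mu'}{K_xf}=R\,\TV_x(\mu,\mu'),
\end{equation}
and allowing bounded measurable $f$ does not raise the supremum.

We use the minimax theorem of \citet{Fan} in the following form. Let $C$ be a compact convex set of measures and $F$ a convex set. If $G:C\times F\to\R$ is convex and lower semicontinuous in its first argument and affine in its second, then $\min_C\sup_FG=\sup_F\min_CG$.

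\begin{Lemma}[Least bias]\label{lem:dual}
For continuous $w:\Omega\to\R$ and $R\in[0,\infty]$,
\[
\inf_{f\in\cF_R}\osc(w-K_xf)=\max_{\mu,\mu'}\bigl\{\ip{\mu-\mu'}{w}-R\,\TV_x(\mu,\mu')\bigr\}.
\]
\end{Lemma}

\begin{proof}
Write $\osc(w-K_xf)=\max_{\mu,\mu'}\ip{\mu-\mu'}{w-K_xf}$. The objective is affine in $f$, and it is affine and continuous in $(\mu,\mu')$ by Assumption~\ref{ass:K}. Exchange the infimum and the maximum, and apply \eqref{eq:tv}.
\end{proof}

\subsection{The Optimal Regret}

Fix a slice and $R<\infty$. Let $\epsilon^*(R)$ be the infimum of regret on the slice over all mechanisms with exposure at most $R$. A \emph{potential} is a convex, lower semicontinuous function $\Phi:\Delta(\Omega)\to\R$. Define
\begin{equation}\label{eq:D}
D_R(\Phi)=\sup_{x\in X}\ \sup_{\mu,\mu'\in\Delta(\Omega)}\bigl\{\Phi(\mu)-\Phi(\mu')+\ip{\mu-\mu'}{w_x}-R\,\TV_x(\mu,\mu')\bigr\}.
\end{equation}

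\begin{Th}[Optimal regret]\label{th:main}
On every slice, $\epsilon^*(R)\le\inf_\Phi D_R(\Phi)$, where the infimum is over potentials. On every rich slice,
\[
\epsilon^*(R)=\inf_\Phi D_R(\Phi).
\]
\end{Th}

The potential is what the agent earns beyond total surplus. The mechanism below approximates a VCG transfer plus the proper scoring rule generated by $\Phi$. The agent's own preferences do not appear in the formula.

\begin{proof}
\emph{Upper bound.} Fix a potential with $D=D_R(\Phi)<\infty$, and fix $\eta>0$. For given $(x,\mu)$, let
\[
G(\mu',f)=\Phi(\mu')-\ip{\mu'-\mu}{K_xf-w_x}.
\]
By \eqref{eq:tv} and \eqref{eq:D}, $\sup_{f\in\cF_R}G(\mu',f)\ge\Phi(\mu)-D$ for every $\mu'$. The minimax theorem gives $f_{x,\mu}\in\cF_R$ with $G(\mu',f_{x,\mu})\ge\Phi(\mu)-D-\eta$ for all $\mu'$. Adding a constant to $f_{x,\mu}$ does not change $G$. Choose the constant so that $b=K_xf_{x,\mu}-w_x$ satisfies $\ip{\mu}{b}=\Phi(\mu)-D-\eta$. Then $\ip{\mu'}{b}\le\Phi(\mu')$ for all $\mu'$.

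Set $t_\tau=f_{x_\tau,\mu_\tau}$. By \eqref{eq:payoff}, the truth yields $S_\tau(x_\tau)+\Phi(\mu_\tau)-D-\eta$, and no report yields more than $S_\tau(x_\tau)+\Phi(\mu_\tau)$. Regret is therefore at most $D+\eta$.

\emph{Lower bound.} Take a mechanism with exposure at most $R$ and regret $\epsilon<\infty$. Set $\Phi(\mu)=\sup_{\tau'}\ip{\mu}{b_{\tau'}}$. Each $b_{\tau'}$ is continuous, so $\Phi$ is convex and lower semicontinuous. Let $\mu\in\cP$, and let $\tau$ be $\eta$-marginal at $(\mu,x)$. Her incentive constraints give
\begin{equation}\label{eq:marg}
\Phi(\mu)\le\ip{\mu}{b_\tau}+\epsilon+\eta.
\end{equation}
For any $\mu'$, we have $\ip{\mu'}{b_\tau}\le\Phi(\mu')$ and $\ip{\mu-\mu'}{b_\tau}\le R\,\TV_x(\mu,\mu')-\ip{\mu-\mu'}{w_x}$. Combining these with \eqref{eq:marg} and letting $\eta\to0$,
\[
\Phi(\mu)\le\Phi(\mu')+\epsilon+R\,\TV_x(\mu,\mu')-\ip{\mu-\mu'}{w_x}.
\]
The functions $K_xf$ with $0\le f\le1$ are equicontinuous, so $\TV_x$ is weakly continuous. Since $\cP$ is dense and $\Phi$ is lower semicontinuous, the inequality extends to all $\mu$. By \eqref{eq:marg}, $\Phi$ is finite on $\cP$, and taking $\mu'\in\cP$ shows that it is finite everywhere. Thus $\Phi$ is a potential with $D_R(\Phi)\le\epsilon$.
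\end{proof}

\subsection{Exact Implementation}

The next result places no uniform bound on exposure.

\begin{Th}[Exact implementation]\label{th:exact}
If there are bounded measurable functions $(f_x)$ such that
\begin{equation}\label{eq:exact}
K_xf_x-w_x\quad\text{does not depend on }x,
\end{equation}
then the corresponding debiased VCG mechanism has zero regret on the slice. Conversely, if some data-driven mechanism has zero regret on a rich slice, then \eqref{eq:exact} holds with each $f_x$ equal to the transfer that this mechanism assigns to some report leading to $x$.
\end{Th}

The first statement holds because the spread is zero. The converse is proved in Appendix~\ref{app:exact}. Its idea is that every bias is a subgradient of one convex function, and the subgradients coincide at a point of differentiability.

If the data do not depend on the allocation, \eqref{eq:exact} says that each difference $w_x-w_{x'}$ has a bounded unbiased estimator. Affine payoffs with an unbiased estimator of the state, as in Theorem~1 of \citet{BB}, are a special case. So are quadratic losses $-(x-\theta_j-\omega)^2$, whose differences across allocations are affine in $\omega$.

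\subsection{The Optimal Guarantee with Noisy Data}

We now drop richness and ask what can be guaranteed for a class of payoffs. Call an environment \emph{$L$-Lipschitz} if every externality $w_x$ on every slice is $L$-Lipschitz. For an experiment $K$, let
\[
\rho_K(L,R)=\max_{\mu,\mu'\in\Delta(\Omega)}\bigl\{L\,W_1(\mu,\mu')-R\,\TV(\mu K,\mu'K)\bigr\}.
\]
The maximum exists because the objective is upper semicontinuous. For $R=\infty$, it is $L$ times the largest distance between two beliefs that predict the same data.

\begin{Th}[Optimal guarantee]\label{th:minimax}
Let $L>0$, $R\in[0,\infty]$ and $\eta>0$.
\begin{enumerate}
\item In every $L$-Lipschitz environment, some debiased VCG mechanism with exposure at most $R$ has regret at most $\sup_x\rho_{K_x}(L,R)+\eta$.
\item For every experiment $K$, there is an $L$-Lipschitz environment with two agents, two allocations and $K_x=K$ in which every data-driven mechanism with exposure at most $R$ has regret at least $\rho_K(L,R)-\eta$.
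\end{enumerate}
\end{Th}

\begin{proof}
For part 1, write $\rho=\sup_x\rho_{K_x}(L,R)$. Lemma~\ref{lem:dual} gives $f_x\in\cF_R$ with $\osc b_x\le\rho+\eta$. After adding constants, every $b_x$ takes values in $[-\rho-\eta,0]$, so the spread is at most $\rho+\eta$.

For part 2, let $(\mu,\mu')$ attain $\rho_K(L,R)$, and let $g$ be $1$-Lipschitz with $\ip{\mu-\mu'}{g}=W_1(\mu,\mu')$. Take the prior $(\mu+\mu'+\mu'')/3$, where $\mu''$ has full support. Agent 1 observes from which of the three components the state was drawn, and agent 2 is uninformed. Let $X=\{1,2\}$. The two agents' payoffs are $\theta_1$ and $-Lg(\omega)$ at $x=1$, and $0$ and $Lg(\omega)$ at $x=2$.

A type $\tau$ with belief $\mu$ and $\theta_1=2L\ip{\mu}{g}-\eta$ induces $x=2$. A type $\tau'$ with belief $\mu'$ and $\theta_1'=2L\ip{\mu'}{g}+\eta$ induces $x=1$. If regret is $\epsilon$, neither gains more than $\epsilon$ by imitating the other. Adding the two constraints,
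\[
2\epsilon\ge\theta_1-\theta_1'+\ip{\mu-\mu'}{K(t_{\tau'}-t_\tau)}\ge2L\,W_1(\mu,\mu')-2\eta-2R\,\TV(\mu K,\mu'K).\qedhere
\]
\end{proof}

If $R\ge L\diam\Omega$, the plug-in mechanism is feasible, and so
\begin{equation}\label{eq:plug}
\rho_K(L,R)\le2L\sup_\omega\E\bigl[d_\Omega(\widehat\omega,\omega)\mid\omega\bigr].
\end{equation}
The right-hand side is the bound behind Theorem~2 of \citet{BB}. It is exactly the worst-case regret of the plug-in mechanism.\footnote{In the environment just constructed, take $g=d_\Omega(\cdot,\omega_0)$, a belief concentrated at $\omega_0$, and $\theta_1$ slightly above zero. A report leading to $x=2$ gains $2L\,\E[d_\Omega(\widehat\omega,\omega_0)\mid\omega_0]-\theta_1$.} Any improvement must therefore come from a different mechanism.

\paragraph{Asymptotically Normal Estimators.} In the standard case, the right-hand side of \eqref{eq:plug} is of order $m^{-1/2}$. The optimal guarantee is of smaller order.

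\begin{Prop}[Faster than estimation]\label{prop:normal}
Let $\Omega\subset\R^d$, and let the data be an estimator $\widehat\omega_m\in\R^d$. Suppose that the law of $\sqrt m(\widehat\omega_m-\omega)$ converges in $W_1$ to $N(0,\Sigma(x,\omega))$, uniformly in $(x,\omega)$, with $\Sigma$ continuous. For any $R>L\diam\Omega$, there are debiased VCG mechanisms with exposure at most $R$ whose regret is $o(m^{-1/2})$, uniformly over $L$-Lipschitz environments.
\end{Prop}

The proof, in Appendix~\ref{app:normal}, perturbs the plug-in transfer so as to undo most of the Gaussian smoothing.

\paragraph{Consistent Estimators.} When the sample grows by accumulation, we need neither uniform consistency nor Lipschitz conditions on payoffs and posteriors.

\begin{Prop}[Pointwise consistency]\label{prop:pointwise}
Let the externalities of all slices form an equicontinuous family, with $\osc w_x\le R<\infty$ throughout. Let $K^m_x(\omega)$ be jointly weakly continuous in $(x,\omega)$, and let $K_x^m$ be a garbling of $K_x^{m+1}$. Suppose that estimators based on $K^m$ converge in probability to $\omega$ for each $(x,\omega)$. Then there are debiased VCG mechanisms with exposure at most $R$ whose regret tends to zero.
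\end{Prop}

The proof is in Appendix~\ref{app:pointwise}. The garbling condition cannot be dropped.

\begin{Ex}[Consistency without accumulation]\label{ex:counter}
In Example~\ref{ex:slot}, let $v(\omega)=\omega$ and $\theta_1\in[0,1]$, and let advertiser 1 observe $\omega$. Replace the clicks by an estimator $\widehat\omega_m=\varphi_m(\omega)$, where $m\ge3$ and $\varphi_m:[0,1]\to[0,1]$ is continuous, equals the identity outside $(0,2/m)$, and has $\varphi_m(1/m)=1$. These estimators are pointwise consistent. The type $(\omega,\theta_1)=(1/m,1/m+\eta)$ wins and the type $(1,1-\eta)$ loses, yet both expect the estimate $1$. Adding their incentive constraints and letting $\eta\to0$ shows that every mechanism has regret at least $(1-1/m)/2$.
\end{Ex}

In this example the signal is commonly known, the estimator does not depend on the allocation, and posteriors are Lipschitz in $W_1$. The second case of Theorem~2 in \citet{BB}, which assumes only pointwise consistency together with such regularity conditions, therefore does not hold as stated. The uniformly consistent case is unaffected.

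\subsection{The Value of Side Bets}

Theorems~\ref{th:exact} and~\ref{th:minimax} show that bets on reported beliefs are not needed for exact implementation or in the worst case. They can still help on a particular slice. Let $\beta(R)$ be the infimum of regret on the slice over debiased VCG mechanisms with exposure at most $R$. Clearly $\epsilon^*(R)\le\beta(R)$.

\begin{Th}[Debiased VCG versus all mechanisms]\label{th:bets}
Consider a rich slice and $R<\infty$.
\begin{enumerate}
\item If $|X|=k\ge2$ is finite, then $\beta(R)\le\frac k2\,\epsilon^*(R)$. In particular, $\beta(R)=\epsilon^*(R)$ when $k=2$.
\item If $K_x$ does not depend on $x$, then $\beta(2R)\le2\epsilon^*(R)$ for any $X$.
\end{enumerate}
For every $k\ge2$, the constant $k/2$ in part 1 cannot be lowered.
\end{Th}

The proof is in Appendix~\ref{app:bets}. For part 1, we convert a dual certificate for the least spread into a cycle of $k$ beliefs, along which any potential cancels. In the extremal example, a bet reveals which of the undetectable misreports are feasible at the agent's belief, and the designer places the bias where it does little harm.

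\section{Applications}\label{sec:app}

\subsection{Advertising Auctions with Nonlinear Payoffs}

Let $\Omega=[0,1]$, and let $y\sim\mathrm{Binomial}(m,\omega)$ count clicks. The expected value of a transfer $f$ is
\[
Bf(\omega)=\sum_{j=0}^mf(j)\binom mj\omega^j(1-\omega)^{m-j}.
\]
The operator $B$ is a bijection onto the polynomials of degree at most $m$.

Consider Example~\ref{ex:slot} with rich types. By Theorem~\ref{th:exact}, exact implementation is possible if and only if $v$ is a polynomial of degree at most $m$. Marginal types make the regret of a debiased VCG mechanism equal to its spread, so Theorem~\ref{th:bets} gives
\[
\epsilon^*(R)=\min\{\|v-Bf\|:\osc f\le2R\}.
\]
For large $R$, this is the error of the best polynomial approximation of $v$. For $v(\omega)=\min\{\omega,1/2\}$ it is about $0.07/m$, by the theorem of \citet{Ber} on the approximation of $|x|$. The plug-in mechanism has regret of order $m^{-1/2}$ here.

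We next evaluate the optimal guarantee $\rho_m(L,R)$ of Theorem~\ref{th:minimax} for this experiment. For $s\in[0,1]$, let
\[
I(s)=\sup_{g\ge0}\{sg-\log\cosh g\}=\tfrac12\bigl[(1+s)\log(1+s)+(1-s)\log(1-s)\bigr].
\]
This function is increasing, with $I(s)\le s^2$, $I(s)\sim s^2/2$ as $s\to0$, and $I(1)=\log2$.

\begin{Th}[Sharp rate with click data]\label{th:clicks}
For $R\in[L,\infty]$, let $\kappa$ be the largest number in $(0,m]$ such that $mI(\kappa/m)\le\log(\sqrt m\,R/L)$. As $m\to\infty$, uniformly in $R\in[L,\infty]$,
\[
\rho_m(L,R)=(1+o(1))\,\frac{\pi L}{2\kappa}.
\]
For fixed $R<L$, $\rho_m(L,R)\to L-R$.
\end{Th}

The proof is in Appendix~\ref{app:clicks}. The number $\kappa$ is the degree of the polynomial corrections that the designer can afford. The following table compares the leading terms.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\hline
Mechanism & Exposure & Worst-case regret\\
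\hline
Plug-in & $R=L$ & $L\sqrt{2/(\pi m)}$\\
Optimal & fixed $R\in[L,\infty)$ & $\pi L/(2\sqrt{m\log m})$\\
Optimal & $R\ge L$, $\log(R/L)=o(m)$ & $\pi L/\sqrt{8m\log(\sqrt m\,R/L)}$\\
Optimal & $R\ge2^mL/\sqrt m$ & $\pi L/(2m)$\\
\hline
\end{tabular}
\end{center}

An exposure of $L$ is the threshold for vanishing regret. At that threshold, the optimal guarantee already beats the plug-in guarantee by a factor of order $\sqrt{\log m}$. Polynomially large exposure improves only the constant, and the rate $1/m$ requires exponentially large transfers.

\subsection{Agent-Specific Click-Through Rates}

Now let two advertisers have values $\theta_i\omega_i$, with $\omega\in[c,1]^2$ and $0<c<1$. Only the $m$ impressions of the winner's ad are observed. Advertiser 2 is uninformed and has $\theta_2>0$. Advertiser 1 may hold any binary signal and any value $\theta_1\in[0,1+\theta_2/c]$. Her slice is rich.

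\begin{Cor}[The loser's transfer must depend on clicks]
For every $m$, no data-driven mechanism in which the loser's transfer is always zero implements the efficient allocation in posterior equilibrium.
\end{Cor}

\begin{proof}
Index allocations by the winner. On advertiser 1's slice, $w_1=0$ and $w_2=\theta_2\omega_2$. If such a mechanism existed, Theorem~\ref{th:exact} would give \eqref{eq:exact} with $f_2=0$, so that $K_1f_1=-\theta_2\omega_2$. But $K_1f_1$ depends only on $\omega_1$.
\end{proof}

Paying the loser the winner's reported value per click, times the observed click frequency, does satisfy \eqref{eq:exact}. The obstacle is thus the restriction on the loser's transfer.

\section{Discussion and Conclusion}\label{sec:conc}

The incentives that data can provide are governed by the pairs of beliefs that the data fail to separate. This quantity can be much smaller than the estimation error. We have used it to determine the optimal regret, to characterize exact implementation, and to measure what is lost by keeping the VCG form.

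The results have three limits. First, on a slice that is not rich, Theorem~\ref{th:main} gives only an upper bound, and condition \eqref{eq:exact} is only sufficient. Second, we have not imposed participation or budget constraints. Third, we have evaluated the optimal guarantee sharply only for a one-dimensional click-through rate. In higher dimensions, Theorem~\ref{th:minimax} still gives the exact value and Proposition~\ref{prop:normal} shows that it is $o(m^{-1/2})$, but we do not know the sharp constant.

\appendix

\section{Proofs Appendix}\label{sec:proofs}

\subsection{Theorem \ref{th:exact}}\label{app:exact}

Take a mechanism with zero regret on a rich slice, and set $\Phi(\mu)=\sup_{\tau'}\ip{\mu}{b_{\tau'}}$. We first show that
\begin{equation}\label{eq:touch}
\ip{\mu_\tau}{b_\tau}=\Phi(\mu_\tau)\qquad\text{whenever }\mu_\tau\in\cP.
\end{equation}
Let $\sigma$ be $\eta$-marginal at $(\mu_\tau,x_\tau)$. Reporting $\sigma$ leaves the allocation of $\tau$ unchanged, so $\ip{\mu_\tau}{b_\tau}\ge\ip{\mu_\tau}{b_\sigma}$. The derivation of \eqref{eq:marg} does not use the exposure bound, and it gives $\ip{\mu_\tau}{b_\sigma}\ge\Phi(\mu_\tau)-\eta$. Letting $\eta\to0$ proves \eqref{eq:touch}.

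Let $U_1=\Omega,U_2,\dots$ be a countable base of nonempty open sets. For $a\in(1,2)^{\mathbb N}$, let $\nu_a$ be the measure with density $\sum_na_n2^{-n}\mathbf 1_{U_n}$ with respect to $\mu^0$. Its normalization $\mu_a$ lies in $\cP$. Define
\[
\phi(a)=\sup_\tau\ip{\nu_a}{b_\tau}=\nu_a(\Omega)\,\Phi(\mu_a).
\]
This function is finite and convex. It is lower semicontinuous in the product topology, hence Borel. When all other coordinates are fixed, it is differentiable in $a_n$ outside a countable set. By Fubini's theorem for the product of uniform measures, there is a point $a$ at which all partial derivatives exist.

For each $x$, choose a type $\tau(x)$ with posterior $\mu_a$ and allocation $x$. By \eqref{eq:touch}, the affine function $a'\mapsto\ip{\nu_{a'}}{b_{\tau(x)}}$ lies below $\phi$ and touches it at $a$. Hence
\[
2^{-n}\int_{U_n}b_{\tau(x)}\,d\mu^0=\frac{\partial\phi}{\partial a_n}(a)\qquad\text{for all }n\text{ and }x.
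\]
The continuous function $b_{\tau(x)}-b_{\tau(x')}$ therefore integrates to zero over every $U_n$. Since $\mu^0$ has full support, it vanishes identically. Thus \eqref{eq:exact} holds with $f_x=t_{\tau(x)}$. \qed

\subsection{Proposition \ref{prop:normal}}\label{app:normal}

Extend an externality $w=w_x$ to an $L$-Lipschitz function on $\R^d$ with the same infimum and supremum. Extend $\Sigma^{1/2}$ to a continuous, compactly supported matrix function $A$ on $X\times\R^d$. Fix a real Schwartz function $\psi$ with integral one and compactly supported Fourier transform, and let $\psi_\delta(z)=\delta^{-d}\psi(z/\delta)$. Dividing Fourier transforms gives a real Schwartz function $q_\delta$, with integral one, whose convolution with the standard normal density is $\psi_\delta$. Define
\[
F(y,M)=\int w\bigl(y+Mz/\sqrt m\bigr)q_\delta(z)\,dz,\qquad f_x(y)=F(y,A(x,y)).
\]
All estimates below are uniform in $w$, $x$ and $\omega$. For a constant $C_\delta$, we have $\|f_x-w\|\le C_\delta/\sqrt m$, so $\osc f_x\le R$ for large $m$. Also,
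\[
|F(y,M)-F(y',M')|\le C_\delta\bigl(|y-y'|+\|M-M'\|/\sqrt m\bigr).
\]
Put $M=A(x,\omega)$, and let $Z$ be standard normal. The function $A$ is bounded and uniformly continuous, and $\widehat\omega_m$ is uniformly consistent. Replacing $A(x,\widehat\omega_m)$ by $M$ therefore changes $\E f_x(\widehat\omega_m)$ by $o(m^{-1/2})$. By the convergence in $W_1$, so does replacing $\widehat\omega_m$ by $\omega+MZ/\sqrt m$. Hence
\[
\E f_x(\widehat\omega_m)=\int w\bigl(\omega+Mz/\sqrt m\bigr)\psi_\delta(z)\,dz+o(m^{-1/2}).
\]
The integral is within $C\delta/\sqrt m$ of $w(\omega)$, where $C=L\sup\|A\|\int|z|\,|\psi(z)|\,dz$ does not depend on $\delta$. The spread is thus at most $(2C\delta+o(1))/\sqrt m$. Let $\delta\to0$ slowly with $m$, and use the plug-in transfer $w$ for the finitely many $m$ before the exposure bound takes hold. \qed

\subsection{Proposition \ref{prop:pointwise}}\label{app:pointwise}

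The closure $\mathcal W$ of the family of externalities is compact in $C(\Omega)$, by the Arzel\`a--Ascoli theorem. On the compact set $\mathcal W\times X\times\Delta(\Omega)^2$, define
\[
G_m(w,x,\mu,\mu')=\ip{\mu-\mu'}{w}-R\,\TV(\mu K_x^m,\mu'K_x^m).
\]
By \eqref{eq:tv}, $G_m$ is an infimum of continuous functions, hence upper semicontinuous. It is nonincreasing in $m$, because garbling does not increase total variation. Since $\osc(w\circ\widehat\omega_m)\le R$,
\[
G_m\le\ip{\mu-\mu'}{w-K_x^m(w\circ\widehat\omega_m)}.
\]
The right-hand side tends to zero at each point, by consistency and bounded convergence. For $\eta>0$, the compact sets $\{G_m\ge\eta\}$ thus decrease to the empty set, so they are eventually empty. For such $m$, Lemma~\ref{lem:dual} gives transfers in $\cF_R$ with $\osc b_x\le\eta$ on every slice. After adding constants, the spread is at most $\eta$. \qed

\subsection{Theorem \ref{th:bets}}\label{app:bets}

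Take beliefs $\mu_0,\dots,\mu_p$ with $\mu_p=\mu_0$, and allocations $x_1,\dots,x_p$. Any potential cancels when we sum the expression in \eqref{eq:D} around this cycle. Theorem~\ref{th:main} therefore gives
\begin{equation}\label{eq:cycle}
\sum_{j=1}^p\bigl[\ip{\mu_j-\mu_{j-1}}{w_{x_j}}-R\,\TV_{x_j}(\mu_j,\mu_{j-1})\bigr]\le p\,\epsilon^*(R).
\end{equation}

\begin{proof}[Proof of part 1]
Let $X=\{1,\dots,k\}$, and let $s$ be the infimum of the spread over $(f_x)\in\cF_R^k$, so that $\beta(R)\le s$. The spread is the maximum of $\int(b_{x'}-b_x)(\omega)\,d\lambda$ over probability measures $\lambda$ on triples $(\omega,x,x')$. This integral equals $\sum_x\ip{\nu_x}{w_x-K_xf_x}$, where
\[
\nu_x=\lambda(\,\cdot\times\{x\}\times X)-\lambda(\,\cdot\times X\times\{x\}).
\]
By the minimax theorem, some $\lambda$ satisfies
\begin{equation}\label{eq:cert}
s=\sum_x\Bigl[\ip{\nu_x}{w_x}-\sup_{f\in\cF_R}\ip{\nu_x}{K_xf}\Bigr].
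\end{equation}
Since $s\ge0$ and $\cF_R$ contains all constants, $\nu_x(\Omega)=0$ for each $x$. By construction, $\sum_x\nu_x=0$ and $\sum_x\nu_x^+(\Omega)\le1$.

Identify these measures with their densities relative to a common dominating measure. Let $T_j=\nu_1+\dots+\nu_j$, so that $T_0=T_k=0$. Pointwise,
\[
\max_jT_j-\min_jT_j\le\sum_x\nu_x^+.
\]
One of the nonnegative measures $\max_jT_j$ and $-\min_jT_j$ therefore has mass at most $1/2$. Reversing the labels of the allocations replaces the set $\{T_j\}$ by $\{-T_j\}$, so we may assume that it is the second.

Choose a probability measure $\mu_0\ge-2\min_jT_j$. Then $\mu_j=\mu_0+2T_j$ is a cycle of beliefs with $\mu_j-\mu_{j-1}=2\nu_j$. With $x_j=j$, the left-hand side of \eqref{eq:cycle} equals $2s$, by \eqref{eq:tv} and \eqref{eq:cert}. Hence $2s\le k\,\epsilon^*(R)$.
\end{proof}

\begin{proof}[Proof of part 2]
Fix $x_0\in X$ and $\eta>0$. For any $x$, inequality \eqref{eq:cycle} with $p=2$ gives
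\[
\ip{\mu-\mu'}{w_x-w_{x_0}}-2R\,\TV(\mu K,\mu'K)\le2\epsilon^*(R)\qquad\text{for all }\mu,\mu'.
\]
By Lemma~\ref{lem:dual}, some $f_x\in\cF_{2R}$ has $\osc(b_x+w_{x_0})\le2\epsilon^*(R)+\eta$. Add constants so that all the functions $b_x+w_{x_0}$ take values in one interval of this length. The spread is then at most $2\epsilon^*(R)+\eta$.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $X=\{1,\dots,k\}$. Let $\Omega$ consist of the $M=k(k-1)$ ordered pairs $(x,z)$ with $x\ne z$. Define
\[
\nu_x=\sum_{z\ne x}\bigl(\delta_{(x,z)}-\delta_{(z,x)}\bigr),\qquad V_x=\{g:\ip{\nu_x}{g}=0\}.
\]
The space $V_x$ contains the constants, so it is spanned by finitely many functions with values in $[0,1]$. Let $K_x$ draw one of these functions uniformly, reveal which one, and toss a coin whose success probability is its value at $\omega$. The functions of the form $K_xf$ are then exactly those in $V_x$.

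Let $w_x$ be the indicator of one state of the form $(x,z)$, so that $\ip{\nu_x}{w_x}=1$. A function $b$ is a feasible bias at $x$ if and only if $\ip{\nu_x}{b}=-1$. Give the agent all binary signals and all state-independent payoffs in a large ball. The slice is then rich.

\emph{Debiased VCG mechanisms.} For any such mechanism,
\[
k=-\sum_x\ip{\nu_x}{b_x}=\sum_{(x,z)\in\Omega}\bigl[b_z(x,z)-b_x(x,z)\bigr].
\]
Some term is at least $k/M$. Consider an $\eta$-marginal type who is certain of that state $(x,z)$ and induces $x$. She gains at least $k/M-\eta$ from a report leading to $z$. Hence $\beta(R)\ge k/M$ for every $R$.

\emph{A mechanism with bets.} For a belief $\mu$, let $p$ be the induced distribution of the unordered pair, with $p_{xz}=\mu(x,z)+\mu(z,x)$. Fix $\eta>0$, and set
\[
Z=\sum_{(x,z)\in\Omega}\frac1{p_{xz}+\eta},\qquad c_{xz}=\frac{k}{Z(p_{xz}+\eta)},\qquad r_x^p=\sum_{z\ne x}c_{xz}\mathbf 1_{(x,z)}.
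\]
The Cauchy--Schwarz inequality gives $Z\ge M^2/(2+M\eta)$, so
\begin{equation}\label{eq:small}
0\le\ip{\mu}{r_x^p}\le M/Z\le2/M+\eta\qquad\text{for all }x.
\end{equation}
The numbers $a_x=\sum_{z\ne x}c_{xz}-1$ sum to zero. Hence $h^p(x,z)=a_x/k$ satisfies $\ip{\nu_x}{h^p}=a_x$, and $\ip{\nu_x}{h^p-r_x^p}=-1$. The quadratic score $s^p(x,z)=2p_{xz}-|p|^2$ is symmetric, so it lies in every $V_x$. For any $A>0$, we may therefore assign the bias
\[
h^p-r_x^p+As^p
\]
to each report with allocation $x$ and pair distribution $p$. These biases are uniformly bounded. Using a linear right inverse of each $K_x$, we obtain transfers with some finite exposure $R$.

Suppose a type with belief $\mu$, allocation $x$ and pair distribution $p$ makes a report with $(x',p')$. By \eqref{eq:payoff}, she gains at most
\[
\ip{\mu}{r_x^p-r_{x'}^p}+\bigl\|(h^{p'}-r_{x'}^{p'})-(h^p-r_{x'}^p)\bigr\|-A|p-p'|^2.
\]
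The first term is at most $2/M+\eta$ by \eqref{eq:small}. The function $h^p-r_{x'}^p$ is bounded and uniformly continuous in $p$, so for large $A$ the other two terms sum to at most $\eta$. Thus $\epsilon^*(R)\le2/M+2\eta$, while $\beta(R)\ge k/M$. The ratio of these bounds tends to $k/2$ as $\eta\to0$.
\end{proof}

\subsection{Theorem \ref{th:clicks}}\label{app:clicks}

Normalize $L=1$ and write $r=R/L$. Norms of polynomials are taken over $[0,1]$. We use three classical facts.
\begin{itemize}
\item[(F1)] Every $1$-Lipschitz function on $[0,1]$ is within $\pi/(4(\ell+1))$ of a polynomial of degree at most $\ell$. This is Jackson's theorem with Favard's constant \citep[Chapter~4]{Che}, rescaled from $[-1,1]$.
\item[(F2)] If $P$ has degree at most $\ell$ and $\zeta\in\mathbb C$ satisfies $|\zeta|+|1-\zeta|=\cosh g$ with $g\ge0$, then $|P(\zeta)|\le e^{\ell g}\|P\|$. This is Bernstein's bound on ellipses.
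\item[(F3)] If $0<j<m$ and $a=j/m$, then $\binom mja^j(1-a)^{m-j}\ge(8ma(1-a))^{-1/2}$ \citep[Lemma~4.7.1]{Ash}.
\end{itemize}
Since $I(s)\le s^2$, we have $\kappa^2\ge m\log\sqrt m$ whenever $r\ge1$. In particular, $\kappa/\sqrt m\to\infty$ uniformly in $r\ge1$.

The first step bounds the size of an unbiased estimator.

\begin{Lemma}[Size of unbiased estimators]\label{lem:size}
Let $\delta\in(0,1)$ and $m'=(1-\delta)m$. If $Bf=P$ and $P$ has degree at most $\ell\le m'$, then
\[
\|f\|\le\sqrt{\pi/\delta}\;e^{m'I(\ell/m')}\,\|P\|.
\]
\end{Lemma}

\begin{proof}
We have $f(0)=P(0)$ and $f(m)=P(1)$. Let $0<j<m$, $a=j/m$ and $\bar a=1-a$. For real $\varphi$, put $z=ae^{i\varphi}+\bar a$ and $\zeta=ae^{i\varphi}/z$, ignoring the at most one point of the circle where $z=0$. Then
\[
z^mP(\zeta)=\sum_{l=0}^mf(l)\binom mla^l\bar a^{m-l}e^{il\varphi}.
\]
Extracting the $j$th Fourier coefficient and using (F3),
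\[
|f(j)|\le\sqrt{8ma\bar a}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}|z|^m|P(\zeta)|\,d\varphi.
\]
Since $|\zeta|+|1-\zeta|=1/|z|$, fact (F2) applies with $\cosh g=1/|z|$. It gives
\[
|z|^{m'}|P(\zeta)|\le e^{\ell g-m'\log\cosh g}\|P\|\le e^{m'I(\ell/m')}\|P\|.
\]
The remaining factor satisfies
\[
|z|^{\delta m}=\bigl(1-4a\bar a\sin^2(\varphi/2)\bigr)^{\delta m/2}\le\exp\bigl(-2\delta ma\bar a\varphi^2/\pi^2\bigr).
\]
Its average over $[-\pi,\pi]$ is at most $\sqrt{\pi/(8\delta ma\bar a)}$. Multiplying the bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound]
By Lemma~\ref{lem:dual}, it suffices to find, for each $1$-Lipschitz $w$, a function $f$ with $\osc f\le r$ and $\|w-Bf\|\le(1+o(1))\pi/(4\kappa)$. The case $r=\infty$ follows from the case $r=2^m$, so let $r$ be finite.

Fix $\delta\in(0,1)$, and let $\ell=\lfloor(1-\delta)\kappa\rfloor$ and $\alpha=\pi/(4(1-\delta)\kappa)$. By (F1), there is a polynomial $P$ of degree at most $\ell$ with $\|w-P\|\le\alpha$. For a function $g$ on $[0,1]$, write $g^\circ(j)=g(j/m)$. We will use
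\begin{equation}\label{eq:sd}
\E|y/m-\omega|\le\sqrt{\omega(1-\omega)/m}\le1/(2\sqrt m).
\end{equation}

The Bernstein operator $g\mapsto Bg^\circ$ does not raise the degree of a polynomial, so $Q=P-BP^\circ$ has degree at most $\ell$. By \eqref{eq:sd}, $\|Q\|\le2\alpha+1/(2\sqrt m)\le1/\sqrt m$ for large $m$. With $m'=(1-\delta)m$, we have
\[
m'I(\ell/m')\le(1-\delta)\,mI(\kappa/m)\le(1-\delta)\log(r\sqrt m).
\]
Lemma~\ref{lem:size} therefore gives $q$ with $Bq=Q$ and $\|q\|\le\sqrt{\pi/\delta}\;rm^{-\delta/2}$. The correction $c=P^\circ+q-w^\circ$ satisfies
\[
B(w^\circ+c)=P,\qquad\|c\|\le Crm^{-\delta/2},\qquad\text{where }C=1+\sqrt{\pi/\delta}.
\]

\emph{Case 1: $r\ge2$.} Take $f=w^\circ+c$. For large $m$, $\osc f\le1+2Crm^{-\delta/2}\le r$, and $\|w-Bf\|\le\alpha$.

\emph{Case 2: $1\le r<2$.} Here $\kappa=(1+o(1))\sqrt{m\log m}$ uniformly, so it suffices to treat $r=1$. We switch the correction off near the endpoints. Let $\gamma=\sqrt C\,m^{-\delta/4}$, so that $\|c\|\le\gamma^2\le\gamma$ for large $m$. Define
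\[
\chi(a)=\min\{1,\ a/\gamma,\ (1-a)/\gamma\},\qquad f=w^\circ+\chi^\circ c.
\]
At $a=j/m$, we have $|\chi(a)c(j)|\le\min\{a,1-a\}$. For $a=j/m<a'=j'/m$, it follows that
\[
|f(j)-f(j')|\le(a'-a)+a+(1-a')=1.
\]
Thus $\osc f\le1$. Since $Bc=P-Bw^\circ$, at each $\omega$,
\[
Bf-w=\chi\cdot(P-w)+(1-\chi)\cdot(Bw^\circ-w)+\E\bigl[(\chi(y/m)-\chi(\omega))\,c(y)\bigr].
\]
In absolute value, the first term is at most $\alpha$. The second vanishes unless $\min\{\omega,1-\omega\}<\gamma$, so it is at most $\sqrt{\gamma/m}$ by \eqref{eq:sd}. The third is at most $\gamma/(2\sqrt m)$, because $\chi$ is $1/\gamma$-Lipschitz. The last two bounds are $o(1/\kappa)$.

In both cases, $\|w-Bf\|\le(1+o(1))\alpha$, uniformly in $w$ and $r$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We construct two beliefs on interlaced grids. Fix $\delta>0$ and an integer $s\ge1$. Let $\ell=\lceil(1+\delta)\kappa\rceil$, and let $h(\varphi)=c_s\sin^{2s}\varphi$, with $c_s$ chosen so that $h$ has mean one. For $j=0,\dots,2\ell-1$, put $\varphi_j=j\pi/\ell$ and $\omega_j=\cos^2(\varphi_j/2)$. Define
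\[
\mu=\frac1\ell\sum_{j\text{ even}}h(\varphi_j)\,\delta_{\omega_j},\qquad\mu'=\frac1\ell\sum_{j\text{ odd}}h(\varphi_j)\,\delta_{\omega_j}.
\]
Averaging over $\ell$ equally spaced points is exact for trigonometric polynomials of degree less than $\ell$. For large $m$ we have $\ell>2s+2$, so both measures are probabilities.

\emph{The beliefs are far apart.} Even and odd nodes alternate along $[0,1]$. An even node $\omega_j$ is at distance at least $\frac\pi{2\ell}(|\sin\varphi_j|-\frac\pi\ell)$ from every odd node. We have $|\sin\varphi|\ge\sin^2\varphi$, and $h\sin^2$ has mean $(2s+1)/(2s+2)$. Therefore
\begin{equation}\label{eq:far}
W_1(\mu,\mu')\ge\frac\pi{2\ell}\Bigl(\frac{2s+1}{2s+2}-\frac\pi\ell\Bigr).
\end{equation}

\emph{Their predictions are close.} Write $\TV$ for the distance between the two laws of $y$. Take $f$ with $\|f\|\le1/2$, and let $F(\varphi)=h(\varphi)\,Bf(\cos^2(\varphi/2))$. This is a trigonometric polynomial of degree at most $m+2s$. In terms of its Fourier coefficients,
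\begin{equation}\label{eq:alias}
\ip{\mu-\mu'}{Bf}=\frac1\ell\sum_{j=0}^{2\ell-1}(-1)^jF(\varphi_j)=2\sum_{p\in\mathbb Z,\ p\text{ odd}}\widehat F(p\ell).
\end{equation}
If $\kappa=m$, which includes the case $r=\infty$, then $\ell>m+2s$ for large $m$, and so $\TV=0$.

Suppose instead that $\kappa<m$. Let $g=\artanh(\kappa/m)\ge\kappa/m$, so that
\[
\kappa g-m\log\cosh g=mI(\kappa/m)=\log(r\sqrt m).
\]
On the lines $|\operatorname{Im}\varphi|=g$, we have $|\cos^2(\varphi/2)|+|\sin^2(\varphi/2)|=\cosh g$ and $|\sin\varphi|\le e^g$. Hence $|F|\le\frac12c_se^{2sg}\cosh^mg$ on these lines. Shifting the contour of integration gives
\[
|\widehat F(n)|\le\tfrac12c_s\,e^{2sg}\cosh^m(g)\,e^{-|n|g}\qquad\text{for all }n\in\mathbb Z.
\]
For large $m$, we have $e^{-2\ell g}\le1/2$ and $2s\le\delta\kappa/2$. Summing in \eqref{eq:alias} and taking the supremum over $f$,
\[
r\,\TV\le4c_s\,r\cosh^m(g)\,e^{-(\ell-2s)g}\le\frac{4c_s}{\sqrt m}\,e^{-\delta\kappa g/2}\le\frac{4c_s}{\kappa}\cdot\frac\kappa{\sqrt m}\,e^{-\delta\kappa^2/(2m)}.
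\]
Since $\kappa/\sqrt m\to\infty$, this is $o(1/\kappa)$ uniformly in $r$. Together with \eqref{eq:far}, we obtain in both cases
\[
\rho_m(1,r)\ge(1-o(1))\,\frac{2s+1}{2s+2}\cdot\frac\pi{2(1+\delta)\kappa}.
\]
Now let $s\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof for $R<L$]
The point masses at $0$ and $1$ give $\rho_m(L,R)\ge L-R$. Since $W_1\le1$ on $[0,1]$, we also have $\rho_m(L,R)\le L-R+R\,\rho_m(1,1)$. The last term tends to zero by the upper bound above.
\end{proof}

\end{document}
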